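\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{arc}{The Auslander-Reiten Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tac}{(\mathbf{tac})}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ord}{\operatorname{ord}}
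\newcommand{\GL}{\operatorname{GL}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[The Auslander-Reiten Conjecture for Quasi-Homogeneous Rings]{On the Auslander-Reiten Conjecture for Graded and Quasi-Homogeneous Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyle proved the Auslander-Reiten conjecture for generically free graded modules over positively graded rings with the totally acyclic condition $\tac$. We show that the module need not be graded, provided one works over the local ring at the vertex or its completion. We also show that $\tac$ can be dropped for $(S_2)$ rings that are Gorenstein in codimension one, and for modules of rank one over all $(S_2)$ rings. In these two cases an explicit finite number of vanishing Ext modules suffices for a graded module. In particular, the conjecture holds for every reduced Gorenstein quasi-homogeneous local ring. Finally, we show that a nonfree torsion-free graded module over a one-dimensional graded Gorenstein domain has a self-extension of odd degree below an explicit bound. This bound is attained by a recent counterexample to the Huneke-Wiegand conjecture.
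\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian. We are concerned with the following problem, which goes back to \cite{AR75}:

\begin{arc}
A finitely generated module $M$ over a ring $A$ with $\Ext^{i>0}_A(M,M\oplus A)=0$ is projective.
\end{arc}

A counterexample over a noncommutative Artin algebra was recently announced \cite{OA26}, but to our knowledge the commutative conjecture is open. Extending work of Huneke-Leuschke \cite{HL04} and Araya \cite{Ar09}, Kimura \cite{Ki23} reduced it to primes of depth at most one, and so proved it for normal rings. Lyle \cite[Theorem 1.1]{Ly26} then proved it for generically free graded modules over a positively graded algebra satisfying the totally acyclic condition $\tac$ (see Definition \ref{tacdef}). His theorem covers graded modules over reduced Gorenstein algebras. Outside the Gorenstein case, however, $\tac$ is known only for special classes of rings.

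Our main result removes the grading from the module, and in two situations it removes $\tac$ as well. For a positively graded algebra $R$, we write $\widehat R$ for the completion at the homogeneous maximal ideal $\m$. A local ring whose completion has this form is called \emph{quasi-homogeneous}. Examples are $R_\m$ and $\widehat R$.

\begin{theorem}\label{mainintro}
Let $R$ be a positively graded algebra over a field, and let $S$ be a local ring with $\widehat S\cong\widehat R$. Let $M$ be a finitely generated, generically free $S$-module with $\Ext^{i>0}_S(M,M\oplus S)=0$. Then $M$ is free in each of the following cases:
\begin{enumerate}
\item $R$ satisfies $(S_2)$ and is Gorenstein in codimension one.
\item $R$ satisfies $(S_2)$ and $M$ has rank one.
\item $M$ is reflexive and $\Ext^{i>0}_S(\End_S(M),S)=0$.
\end{enumerate}
\end{theorem}

The conditions in (3) follow from $\tac$, so this case contains Lyle's theorem (see Remark \ref{tacremark}). For graded modules, case (1) may be compared with \cite[Corollary 2.12]{Ki23}, which needs no grading but requires complete intersections in codimension one. Case (2) was known over normal rings \cite{GT17,Ki23}.

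Since $M$ is arbitrary, Theorem \ref{mainintro} proves the conjecture for a class of local rings. This class can be enlarged by cutting with regular sequences:

\begin{theorem}\label{corintro}
Let $R$ be a reduced positively graded algebra over a field that satisfies $(S_2)$ and is Gorenstein in codimension one. Let $x_1,\dots,x_c$, with $c\ge0$, be a regular sequence in $\widehat R$, not necessarily homogeneous. Then the Auslander-Reiten conjecture holds for every local ring with completion $\widehat R/(x_1,\dots,x_c)$. In particular, it holds for $k[[H]]$ for every field $k$ and every symmetric numerical semigroup $H$.
\end{theorem}

For graded modules we obtain more. In cases (1) and (2) only finitely many Ext modules have to vanish (Theorem \ref{gradedmain}). If $R$ is standard graded of dimension $d$ and $M$ has initial degree $o(M)$, it is enough that
\[\Ext^i_R(M,M\oplus R)=0\quad\text{for }1\le i\le 3d+2(\reg M-o(M))+\reg R.\]
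Moreover, for modules generated in a single degree, the conjecture holds over every positively graded algebra, without generic freeness (Theorem \ref{singledegree}).

The Huneke-Wiegand conjecture predicted that over a one-dimensional Gorenstein domain, $\Ext^1_R(M,M)=0$ forces a torsion-free module $M$ to be free. It fails already for homogeneous ideals \cite{CGI26,Ph26}. Lyle's theorem shows that some higher self-extension is then nonzero, but not which one. We give a bound:

\begin{theorem}\label{hwintro}
Let $R$ be a one-dimensional positively graded Gorenstein domain over a field, with $a$-invariant $a$, and let $e$ be the least degree of a nonzero element of $\m$. If $I$ is a nonprincipal homogeneous ideal, then $\Ext^i_R(I,I)\neq0$ for some odd $i$ with $1\le i\le 2+(a-1)/e$.
\end{theorem}

The example of \cite{CGI26} attains this bound. Theorem \ref{oddthm} gives a version for modules of any rank.

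The idea of applying the Hilbert series formula of Avramov-Buchweitz-Sally \cite{ABS97} to the conjecture is taken from \cite{Ly26}, where $\tac$ is used to compute the series of $M^*\otimes_RM$. In cases (1) and (2) we use only the series of $\End_R(M)$, and we express its second Laurent coefficient at $t=1$ as a sum of nonnegative local terms. We do not obtain the conjecture for all reduced graded rings, nor for all reduced Gorenstein local rings; see Remark \ref{open}.

Section \ref{sectionprelim} fixes notation and states the results we quote. Section \ref{sectiongraded} treats graded modules. Section \ref{sectionlocal} shows that rigid modules can be graded in any characteristic, and deduces Theorems \ref{mainintro} and \ref{corintro}. Section \ref{sectionhw} proves Theorem \ref{hwintro}.

\section{Preliminaries}\label{sectionprelim}

From now on $R=\bigoplus_{i\ge0}R_i$ is a finitely generated algebra over a field $R_0=k$. We write $\m=R_{\ge1}$, $d=\dim R$ and $\widehat R=\prod_iR_i$. Unless it is a local cohomology module or a localization, every module is finitely generated.

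For a module $M$ over a ring $A$ we put $M^*=\Hom_A(M,A)$ and let
\[\epsilon_M\colon M^*\otimes_AM\to\End_A(M),\qquad f\otimes x\mapsto(y\mapsto f(y)x).\]
Its cokernel is the stable endomorphism ring $\sEnd_A(M)$, whose support is the nonfree locus of $M$. We call $M$ \emph{generically free} if $M_\p$ is free for all $\p\in\Ass A$. It has \emph{rank} $r$ if all these free modules have rank $r$.

\begin{defn}\label{tacdef}
A ring $A$ satisfies $\tac$ if the $A$-dual of every acyclic complex of finitely generated projective modules is acyclic.
\end{defn}

\begin{remark}\label{tacremark}
Suppose $A$ satisfies $\tac$ and $\Ext^{i>0}_A(M,M\oplus A)=0$, in either the local or the graded setting. The proof of \cite[Theorem 3.1]{Ly26} shows that $M$ and $\End_A(M)$ are totally reflexive. Thus the conditions of Theorem \ref{mainintro}(3) hold. In the graded setting they pass to $R_\m$.
\end{remark}

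Let $X\neq0$ be a graded $R$-module with Hilbert series $H_X(t)$. We write $o(X)$ and $g(X)$ for the least and the largest degree of a minimal generator of $X$, and set
\[a(X)=\max\{j\mid H^i_\m(X)_j\ne0\text{ for some }i\}.\]
When $R\ne k$ we put $e=o(\m)$. For a rational function, $\ord$ denotes the order of vanishing at $0$ and $\deg$ the order of the pole at $\infty$. The expansion of $H_X$ at $\infty$ is $\sum_{i,j}(-1)^i\dim_kH^i_\m(X)_j\,t^j$; see \cite[Section 4.4]{BH98}. Hence
\begin{equation}\label{orddeg}
\ord H_X=o(X),\qquad\deg H_X\le a(X).
\end{equation}
If $\dim X\le c$, we put $\mu_c(X)=\lim_{t\to1}(1-t)^cH_X(t)$. A prime filtration of $X$ gives
\begin{equation}\label{assoc}
\mu_c(X)=\sum_{\p}\ell(X_\p)\,\mu_c(R/\p),
\end{equation}
where $\p$ runs over the homogeneous primes with $\dim R/\p=c$. Each $\mu_c(R/\p)$ is positive.

We will use the following two results.

\begin{theorem}[{\cite[Theorem 1]{ABS97}}]\label{abs}
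If $X,Y$ are graded $R$-modules with $\Ext^{i>0}_R(X,Y)=0$, then
\[H_{\Hom_R(X,Y)}(t)\,H_R(t^{-1})=H_X(t^{-1})\,H_Y(t).\]
\end{theorem}

\begin{theorem}[Kimura]\label{kimura}
Let $A$ be a ring of finite dimension $d$, and let $M$ be an $A$-module that is free at each prime $\p$ with $\depth A_\p\le1$. If $\Ext^i_A(M,A)=0$ for $1\le i\le2d+1$ and $\Ext^i_A(M,M)=0$ for $1\le i\le d-1$, then $M$ is projective.
\end{theorem}

This is \cite[Proposition 2.8(2)]{Ki23}, applied at a minimal prime of the nonfree locus.

\section{Auslander-Reiten Conjecture for graded modules}\label{sectiongraded}

In this section we prove the graded form of Theorem \ref{mainintro}. We begin with an integer that compares $\End(M)$ with a matrix ring in dimension one.

Let $A$ be a one-dimensional Cohen-Macaulay local ring. If a homomorphism $u$ of $A$-modules is bijective at the minimal primes, put $\chi(u)=\ell(\coker u)-\ell(\ker u)$. This number is additive under composition.

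\begin{defn}\label{deltadef}
Let $M$ be an $A$-module of rank $r$. Let $\iota\colon F\to M$ be a map from a free module of rank $r$ that is bijective at the minimal primes. It induces maps
\[\End_A(F)\xrightarrow{\ u\ }\Hom_A(F,M)\xleftarrow{\ v\ }\End_A(M),\]
and we set $\delta(\iota)=\chi(u)-\chi(v)$.
\end{defn}

\begin{lemma}\label{local}
In the setting of Definition \ref{deltadef}, assume that $A$ has a canonical module $\omega$.
\begin{enumerate}
\item If $M$ is free, then $\delta(\iota)=0$.
\item If $A$ is Gorenstein and $\Ext^1_A(M,A)=0$, then $2\delta(\iota)=\ell(\sEnd_A(M))$.
\item If $r=1$, then $\delta(\iota)\ge0$. If moreover $\delta(\iota)=0$ and $\Ext^1_A(M,M\oplus A)=0$, then $M$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=\End_A(M)$.

(1) Here $\iota$ is a square matrix, $\chi(u)=r\chi(\iota)$ and $\chi(v)=r\chi(\iota^T)$. Both equal $r\,\ell(A/(\det\iota))$ by \cite[Lemma A.2.6]{Fu98}.

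(2) By local duality $M$ is torsion-free, hence reflexive. Let $K$ be the total ring of fractions, and use $\iota$ to identify $M\otimes K$ with $K^r$. By a \emph{lattice} we mean a finitely generated $A$-submodule of $W=\End_K(K^r)$ that spans $W$. For lattices $X,Y$ put $[X:Y]=\ell(X/Z)-\ell(Y/Z)$, where $Z$ is any lattice contained in both. The maps $u$ and $v$ are inclusions of lattices, so $\delta(\iota)=[E:\End_A(F)]$.

The trace form on $W$ is perfect, so it identifies $X^*$ with the lattice
\[X^\#=\{\phi\in W\mid\operatorname{tr}(\phi X)\subseteq A\}.\]
As $A$ is Gorenstein, $X^{\#\#}=X$. For $Z\subseteq X$ we also have $Z^\#/X^\#\cong\Ext^1_A(X/Z,A)$, which has the same length as $X/Z$. Therefore $[X^\#:Y^\#]=-[X:Y]$. Note that $\End_A(F)^\#=\End_A(F)$.

Let $P\subseteq E$ be the image of $\epsilon_M$; it is a lattice. Since $\operatorname{tr}(\phi\circ\epsilon_M(f\otimes x))=f(\phi(x))$, we get
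\[P^\#=\{\phi\mid\phi(M)\subseteq M^{**}\}=E.\]
Hence $P=E^\#$ and $[P:\End_A(F)]=-\delta(\iota)$. It follows that $\ell(E/P)=2\delta(\iota)$.

(3) Here $u=vh$, where $h\colon A\to E$ is the homothety map. It is bijective at the minimal primes, hence injective. So $\delta(\iota)=\ell(\coker h)\ge0$.

Suppose $\delta(\iota)=0$, so that $E\cong A$. Then $\Ass M=\Ass E=\Ass A$, and $M$ is maximal Cohen-Macaulay. Write $(-)^\vee=\Hom_A(-,\omega)$. For a maximal Cohen-Macaulay module $N$, the spectral sequence
\[\Ext^p_A(\Tor^A_q(M,N^\vee),\omega)\Rightarrow\Ext_A^{p+q}(M,N)\]
gives an isomorphism $(M\otimes N^\vee)^\vee\cong\Hom_A(M,N)$ and an injection of $\Ext^1_A(M\otimes N^\vee,\omega)$ into $\Ext^1_A(M,N)$. So if $\Ext^1_A(M,N)=0$, then $M\otimes N^\vee$ is maximal Cohen-Macaulay and isomorphic to $\Hom_A(M,N)^\vee$.

Taking $N=M$ gives $M\otimes M^\vee\cong\omega$. Taking $N=A$ then shows that
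\[Y=M\otimes M\otimes M^\vee\cong M\otimes\omega\]
is maximal Cohen-Macaulay. Let $\tau$ be the automorphism of $Y$ that exchanges the first two factors. As $M$ has rank one, $(1-\tau)Y$ vanishes at the minimal primes, so it is zero. Now reduce modulo the maximal ideal. Since $M^\vee\ne0$, the equality $\tau=1$ forces $M$ to be cyclic. Being faithful, $M$ is free.
\end{proof}

The last step adapts the treatment of $\omega\otimes\omega$ in work on Tachikawa's conjecture \cite{ABS05,HH05}. Next we add up the local invariants.

\begin{prop}\label{codimone}
Suppose $R$ satisfies $(S_2)$ and $d\ge1$. Let $M$ be a generically free graded module with $\Ext^1_R(M,M\oplus R)=0$ and
\begin{equation}\label{identity}
H_{\End_R(M)}(t)\,H_R(t^{-1})=H_M(t)\,H_M(t^{-1}).
\end{equation}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] For each prime $\p$ of height one, $R_\p$ is Gorenstein or $M_\p$ is free.
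\item[(b)] $M$ has rank one.
\end{enumerate}
Then $M$ is free in codimension one.
\end{prop}

\begin{proof}
Let $y,z$ be indeterminates of degrees $0$ and $1$. The map $R\to R\otimes_kk(y)[z]$ is faithfully flat with regular fibers, and it divides Hilbert series by $1-t$. So the hypotheses ascend along it and the conclusion descends. We may thus assume that $k$ is infinite and that $R$ has a nonzerodivisor $z$ of degree one. By $(S_2)$, the ring $R$ has no embedded primes and is equidimensional \cite{Ha62}.

Put $E=\End_R(M)$ and $f=H_M/H_R$. The function $f$ is regular at $t=1$, and \eqref{identity} says that
\begin{equation}\label{symmetric}
H_E(t)/H_R(t)=f(t)f(t^{-1}).
\end{equation}
For a minimal prime $\q$, let $r_\q$ be the rank of $M_\q$ and let $w_\q=\ell(R_\q)\mu_d(R/\q)>0$. Evaluating \eqref{symmetric} at $t=1$ by means of \eqref{assoc} gives
\[\Big(\sum r_\q^2w_\q\Big)\Big(\sum w_\q\Big)=\Big(\sum r_\q w_\q\Big)^2.\]
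This is equality in the Cauchy-Schwarz inequality, so all $r_\q$ have the same value $r$. The right side of \eqref{symmetric} is invariant under $t\mapsto t^{-1}$, so its derivative at $1$ vanishes. Consequently
\begin{equation}\label{secondcoeff}
\lim_{t\to1}(1-t)^{d-1}\big(H_E(t)-r^2H_R(t)\big)=0.
\end{equation}

Multiplying generators of $M$ by powers of $z$, we find $b$ such that $M_b$ generates $M_\q$ for all minimal primes $\q$. As $k$ is infinite, $r$ general elements of $M_b$ form a basis of each $M_\q$. They define a homogeneous map $\iota\colon F=R(-b)^r\to M$, and hence maps $u,v$ as in Definition \ref{deltadef}. The kernels and cokernels of $u$ and $v$ have dimension at most $d-1$. Since $H_{\End_R(F)}=r^2H_R$, we have
\[H_E-r^2H_R=(H_{\coker u}-H_{\ker u})-(H_{\coker v}-H_{\ker v}).\]
So \eqref{assoc} and \eqref{secondcoeff} yield
\[\sum_\p\delta(\iota_\p)\,\mu_{d-1}(R/\p)=0,\]
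the sum being over the homogeneous primes of height one. By Lemma \ref{local} every term is nonnegative, so every term vanishes. The same lemma then shows that each such $M_\p$ is free.

Finally, a prime of height one in the nonfree locus would be minimal in the support of the graded module $\sEnd_R(M)$, hence homogeneous. So there is no such prime.
\end{proof}

The identity \eqref{identity} already follows from finitely many vanishing conditions. Suppose $d\ge1$. Let $e_1,\dots,e_d$ be the degrees of a homogeneous system of parameters of $R$, chosen after a field extension if desired. Put $\sigma=\sum e_i$ and $\theta(t)=\prod(1-t^{e_i})$, so that $\theta H_X$ is a Laurent polynomial for every graded module $X$. For a graded module $M\neq0$ define
\[\nu(M)=2\sigma+a(M)-2o(M)+\max\{g(M)+a(R),\,a(M)\},\qquad n(M)=d+\lfloor\nu(M)/e\rfloor.\]
By \eqref{orddeg} we have $o(M)\le\deg(\theta H_M)\le\sigma+a(M)$. Hence $\nu(M)\ge0$ and $n(M)\ge d$. If $R$ is standard graded, we may take $\sigma=d$ and $e=1$, and then
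\[n(M)\le3d+2(\reg M-o(M))+\reg R.\]

\begin{lemma}\label{finitetest}
If $\Ext^i_R(M,M)=0$ for $1\le i\le n(M)$, then \eqref{identity} holds.
\end{lemma}

\begin{proof}
Put $n=n(M)$, $j=n+1-d$ and $b=a(M)-o(M)-je$. Let $F$ be the minimal graded free resolution of $M$, and let $C=\Hom_R(F,M)$. Since $F_i$ is generated in degrees at least $o(M)+ie$, the local cohomology of $C^i$ vanishes in degrees greater than $b$ whenever $i\ge j$.

Let $Z^0=E=\End_R(M)$, and for $i\ge1$ let $Z^i\subseteq C^i$ be the image of $C^{i-1}$. By hypothesis the sequences
\[0\to Z^i\to C^i\to Z^{i+1}\to0\]
are exact for $0\le i\le n$. Induction on $l$ shows that $H^l_\m(Z^i)$ vanishes in degrees greater than $b$ whenever $i\ge j$ and $i+l\le n+1$. In particular $a(Z^j)\le b$.

Let $D(t)$ be the left side of \eqref{identity} minus the right side, and let $\Omega$ be the $j$th syzygy of $M$. We have $H_{C^i}(t)H_R(t^{-1})=H_{F_i}(t^{-1})H_M(t)$. Taking alternating sums over $i<j$ gives
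\[D(t)=(-1)^j\big(H_{Z^j}(t)H_R(t^{-1})-H_{\Omega}(t^{-1})H_M(t)\big).\]
As $\Omega$ lives in degrees at least $o(M)+je$, it follows from \eqref{orddeg} that $\deg D\le b$.

Suppose $D\ne0$. Since $\theta^2D$ is a Laurent polynomial, $\ord D\le2\sigma+b$. On the other hand $o(E)\ge o(M)-g(M)$, so the definition of $D$ and \eqref{orddeg} give
\[\ord D\ge\min\{o(M)-g(M)-a(R),\ o(M)-a(M)\}.\]
Together these say that $je\le\nu(M)$, contrary to the choice of $n$.
\end{proof}

\begin{theorem}\label{gradedmain}
Suppose $R$ satisfies $(S_2)$ and $d\ge1$. Let $M\ne0$ be a generically free graded module satisfying condition \textup{(a)} or \textup{(b)} of Proposition \ref{codimone}. If
\[\Ext^i_R(M,R)=0\ \text{ for }1\le i\le2d+1\quad\text{and}\quad\Ext^i_R(M,M)=0\ \text{ for }1\le i\le n(M),\]
then $M$ is free.
\end{theorem}

\begin{proof}
By Lemma \ref{finitetest} and Proposition \ref{codimone}, $M$ is free in codimension one. By $(S_2)$, every prime of depth at most one has height at most one. So Theorem \ref{kimura} applies.
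\end{proof}

\begin{remark}
Let $A$ be the one-dimensional Gorenstein $\mathbb Q$-algebra of \cite[Example 3.3]{CGI26}, and let $B$ be a normal, Cohen-Macaulay, non-Gorenstein graded $\mathbb Q$-algebra. Then $A\otimes_{\mathbb Q}B$ is reduced, Cohen-Macaulay and Gorenstein in codimension one, so Theorem \ref{gradedmain} applies to all of its graded modules. This ring is not Gorenstein, and it is not a complete intersection in codimension one.
\end{remark}

The symmetry \eqref{symmetric} also gives case (3) of Theorem \ref{mainintro} for graded modules. Hypotheses of this kind on $\End_R(M)$ were used for normal rings in \cite{ST19}.

\begin{theorem}\label{endthm}
Let $M$ be a reflexive, generically free graded $R$-module. If $\Ext^{i>0}_R(M,M\oplus R)=0$ and $\Ext^{i>0}_R(\End_R(M),R)=0$, then $M$ is free.
\end{theorem}

\begin{proof}
Put $E=\End_R(M)$ and $\Gamma=\sEnd_R(M)$, and let $P$ be the image of $\epsilon_M$. Theorem \ref{abs} for the pair $(M,M)$ shows that $H_E/H_R$ is invariant under $t\mapsto t^{-1}$. For the pair $(E,R)$ it then gives $H_{E^*}=H_E$.

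As $M$ is generically free, $\Gamma^*=0$. So we have degree-preserving injections
\[E^*\to P^*\to(M^*\otimes_RM)^*\cong\Hom_R(M,M^{**})\cong E.\]
Both must be bijective. The exact sequence
\[E^*\to P^*\to\Ext^1_R(\Gamma,R)\to\Ext^1_R(E,R)=0\]
now shows that $\Ext^1_R(\Gamma,R)=0$. Thus $\Gamma$ has grade at least two, that is, $M$ is free at all primes of depth at most one. Theorem \ref{kimura} finishes the proof.
\end{proof}

Comparing Hilbert series at $t=0$ instead of $t=1$ gives a result with no hypothesis on the ring.

\begin{theorem}\label{singledegree}
Let $M$ be a graded $R$-module generated in a single degree. If $\Ext^{i>0}_R(M,M\oplus R)=0$, then $M$ is free.
\end{theorem}

\begin{proof}
We may assume that $M\neq0$ is generated in degree $0$. Then $o(\End_R(M))=0$. Theorem \ref{abs} for the pairs $(M,M)$ and $(M,R)$ gives $H_{\End_R(M)}H_R=H_MH_{M^*}$. Hence $M^*\ne0$ and $o(M^*)=0$. A nonzero map $M\to R$ of degree $0$ is surjective, so $M\cong R\oplus M'$. The summand $M'$ satisfies the same hypotheses and has fewer generators, and we conclude by induction.
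\end{proof}

\section{Auslander-Reiten Conjecture for quasi-homogeneous rings}\label{sectionlocal}

To pass to arbitrary modules we show that a module without first self-extensions can be graded. In characteristic zero this is due to Keller-Murfet-Van den Bergh \cite{KMV11}, who use an Euler connection. The argument below uses maximal tori instead, and works in every characteristic.

\begin{prop}\label{gradable}
Suppose $k$ is algebraically closed. If $M$ is an $\widehat R$-module with $\Ext^1_{\widehat R}(M,M)=0$, then $M$ is the completion of a finitely generated graded $R$-module.
\end{prop}

\begin{proof}
For $n\ge1$ let $M_n=M/R_{\ge n}M$. These spaces are finite dimensional, and $M=\varprojlim M_n$. Let $G_n\subseteq\GL(M_n)\times k^\times$ be the closed subgroup of pairs $(\gamma,s)$ satisfying
\begin{equation}\label{semilinear}
\gamma(rx)=s^ir\gamma(x)\quad\text{for all }i\ge0,\ r\in R_i,\ x\in M_n.
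\end{equation}

We first show that $s\colon G_n\to k^\times$ is surjective. Let $B=\widehat R[[u]]$, and let $\alpha$ be the continuous $k[[u]]$-automorphism of $B$ with $\alpha(r)=(1+u)^ir$ for $r\in R_i$. Put $L=B\otimes_{\widehat R}M$, and let $L'$ be $L$ with $B$ acting through $\alpha$. Then $u$ is regular on $L'$ and $L'/uL'\cong M$. Since
\[\Ext^1_B(L,L'/uL')\cong\Ext^1_{\widehat R}(M,M)=0,\]
Nakayama's lemma gives $\Ext^1_B(L,L')=0$. So the projection $L\to M$ lifts to a $B$-linear map $\gamma\colon L\to L'$. This map is the identity modulo $u$, and it induces an automorphism of $M_n\otimes_kk[[u]]$. Hence $(\gamma,1+u)$ solves the equations \eqref{semilinear} over $k[[u]]$. If $s(G_n)$ were finite, of order $q$, the Nullstellensatz would give $(1+u)^q=1$ in $k[[u]]$, which is false. So the closed subgroup $s(G_n)$ is all of $k^\times$.

For fixed $n$, the images of $G_j$ in $G_n$, for $j\ge n$, form a descending chain of closed subgroups. Let $G_n'$ be its stable value. The maps $G'_{n+1}\to G'_n$ and $s\colon G_n'\to k^\times$ are surjective. A surjection of linear algebraic groups maps maximal tori onto maximal tori, and maximal tori are conjugate \cite[11.3, 11.14]{Bo91}. So we can choose maximal tori $T_n\subseteq G'_n$ such that $T_{n+1}$ maps onto $T_n$. The character $s$ is nontrivial on each of them.

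The induced map of character groups $X(T_1)\to X(T_n)$ is injective, and we claim it is bijective. The group $X(T_n)$ is generated by $s$ and the weights of $M_n$. The $R$-module $M_n$ is generated by weight vectors lifting a basis of $M_1$, and by \eqref{semilinear} multiplication by $R_i$ adds $is$ to the weight. This proves the claim.

Thus the modules $M_n$ are compatibly graded by $X(T_1)$. As $s$ has infinite order, there is a function $\lambda\colon X(T_1)\to\ZZ$ with $\lambda(\xi+s)=\lambda(\xi)+1$ for all $\xi$. Applying $\lambda$ to the weights makes each $M_n$ a graded $R$-module, and the maps $M_{n+1}\to M_n$ preserve degrees.

If $M_1$ lives in degrees at least $b$, then the kernel of $M_{n+1}\to M_n$ lives in degrees at least $b+n$. So in each degree $j$ the inverse system stabilizes, say to $N_j$, and $M=\prod_jN_j$. Homogeneous elements of $N=\bigoplus_jN_j$ lifting a basis of $M_1$ generate every $M_n$, hence they generate $N$. Therefore $N$ is finitely generated and $\widehat N\cong M$.
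\end{proof}

\begin{proof}[Proof of Theorem \ref{mainintro}]
Let $R'=R\otimes_k\bar k$. The map $R\to R'$ is flat with Artinian Gorenstein fibers. So $R'$ satisfies $(S_2)$, or is Gorenstein in codimension one, whenever $R$ does.

The composite $S\to\widehat R\to\widehat{R'}$ is flat and local. Under a flat local map, the associated primes of the target contract exactly onto those of the source. Hence each hypothesis on $M$ passes to $M'=M\otimes_S\widehat{R'}$. By Proposition \ref{gradable}, $M'\cong\widehat N$ for a graded $R'$-module $N$. The associated primes of $R'$ are homogeneous, and completion is faithfully exact on finitely generated graded modules. So the hypotheses descend to $N$.

If $d=0$ or $N=0$, then $N$ is free, being generically free. Otherwise $N$ is free by Theorem \ref{gradedmain} in cases (1) and (2), and by Theorem \ref{endthm} in case (3). By faithful flatness $M$ is free.
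\end{proof}

\begin{proof}[Proof of Theorem \ref{corintro}]
A local ring satisfies the conjecture if its completion does. As $R$ is excellent and reduced, $\widehat R$ is reduced. So every $\widehat R$-module is generically free, and $\widehat R$ satisfies the conjecture by Theorem \ref{mainintro}(1).

It remains to pass from a complete local ring $B$ satisfying the conjecture to $B/xB$, for a nonzerodivisor $x$ in the maximal ideal. We recall the standard argument, as in \cite{HL04}. Let $N$ be a $B/xB$-module with $\Ext^{i>0}_{B/xB}(N,N\oplus B/xB)=0$. The vanishing of $\Ext^2_{B/xB}(N,N)$ yields a $B$-module $L$ on which $x$ is regular and with $L/xL\cong N$ \cite[Section 1]{ADS93}. For $i>0$ we then have
\[\Ext^i_B(L,(L\oplus B)/x(L\oplus B))\cong\Ext^i_{B/xB}(N,N\oplus B/xB)=0.\]
Nakayama's lemma gives $\Ext^{i>0}_B(L,L\oplus B)=0$. So $L$ is free, and so is $N$.
\end{proof}

\begin{remark}\label{open}
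Our arguments do not prove or disprove the full conjecture. Three basic cases remain open:
\begin{enumerate}
\item Graded modules of rank at least two over one-dimensional non-Gorenstein graded domains. Here we lack the inequality $\delta(\iota)>0$ for nonfree modules.
\item One-dimensional Gorenstein local domains that are not quasi-homogeneous. Here we lack the equality $\delta(\iota)=0$.
\item Artinian rings, apart from the cases covered by Theorems \ref{corintro} and \ref{singledegree} and by earlier work.
\end{enumerate}
\end{remark}

\section{Huneke-Wiegand versus Auslander-Reiten}\label{sectionhw}

In dimension one the even Ext modules can be dispensed with, and the bound of Theorem \ref{gradedmain} can be sharpened.

\begin{theorem}\label{oddthm}
Suppose $R$ is a one-dimensional Gorenstein domain, and let $M$ be a nonfree torsion-free graded module. Then $\Ext^i_R(M,M)\ne0$ for some odd $i$ with
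\[1\le i\le2+\frac{a(M)-o(M)}{e}.\]
\end{theorem}

\begin{proof}
Put $a=a(R)$ and choose $0\ne x\in R_e$. Then $h(t)=H_{R/xR}(t)=\sum h_jt^j$ is a polynomial of degree $a+e$ with nonnegative coefficients.

Splice the minimal resolution of $M$ with the dual of the minimal resolution of $M^*$. This gives a complete resolution $T$ of $M$, with $T_i=\bigoplus_jR(-j)^{\beta_{ij}}$, and each degree $j$ occurs for only finitely many $i$. For a graded module $Y$ put $\tExt^i(M,Y)=H^i(\Hom_R(T,Y))$. This is $\Ext^i_R(M,Y)$ for $i>0$, and $\tExt^0(M,M)=\sEnd_R(M)$.

If $Y$ has finite length, then $\Hom_R(T,Y)$ is finite dimensional in each internal degree. So in $\ZZ[[t,t^{-1}]]$ we have
\[\sum_i(-1)^iH_{\tExt^i(M,Y)}(t)=p(t)H_Y(t),\qquad\text{where }p(t)=\sum_{i,j}(-1)^i\beta_{ij}t^{-j}.\]
Since $T^*$ is acyclic, so is $\Hom_R(T,R/xR)$. Thus $p(t)h(t)=0$.

Choose a graded free submodule $L\subseteq M$ with $M/L$ of finite length. Then $\tExt^i(M,M)\cong\tExt^i(M,M/L)$ for all $i$. So the numbers
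\[c_w=\sum_i(-1)^i\dim_k\tExt^i(M,M)_w\]
satisfy $h(t)\sum_wc_wt^w=0$. The coefficient of $t^{a+e}$ gives
\[\sum_{w=0}^{a+e}h_{a+e-w}\,c_w=0.\]
As $M$ is not free, the identity is a nonzero element of $\tExt^0(M,M)_0$. Since $h_{a+e}>0$, there must be an odd $i\in\ZZ$ and some $w$ with $0\le w\le a+e$ such that $\tExt^i(M,M)_w\ne0$.

The localized complex $T_x$ is split exact. Hence the sequence $0\to M\to M_x\to H^1_\m(M)\to0$ gives
\begin{equation}\label{shift}
\tExt^i(M,M)\cong H^{i-1}\big(\Hom_R(T,H^1_\m(M))\big)\quad\text{for all }i.
\end{equation}
By local duality, the graded $k$-dual of the right side is
\[H_{i-1}(T\otimes_RM^*)(a)\cong\tExt^{-i}(M^*,M^*)(a)\cong\tExt^{-i}(M,M)(a).\]
This is Auslander-Reiten duality: $\tExt^i(M,M)_w$ is dual to $\tExt^{-i}(M,M)_{a-w}$. Replacing $(i,w)$ by $(-i,a-w)$ if $i<0$, we obtain an odd $i>0$ and some $w\ge-e$ with $\Ext^i_R(M,M)_w\ne0$.

Finally, $T_{i-1}$ is generated in degrees at least $o(M)+(i-1)e$. So \eqref{shift} shows that
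\[-e\le w\le a(M)-o(M)-(i-1)e,\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hwintro}]
Put $b=o(I)$. A nonzero element of $I_b$ gives an exact sequence $0\to R(-b)\to I\to Q\to0$, where $Q$ is nonzero of finite length. This induces an exact sequence
\[0\to Q\to H^1_\m(R)(-b)\to H^1_\m(I)\to0.\]
The socle of the middle term is one-dimensional and equals its top component, in degree $a+b$. The image of $Q$ contains this socle. Hence $a(I)-o(I)\le a-1$, and Theorem \ref{oddthm} applies.
\end{proof}

\begin{cor}
The bound in Theorem \ref{hwintro} is attained.
\end{cor}

\begin{proof}
The ring of \cite[Example 3.3]{CGI26} is a standard graded Gorenstein domain of dimension one whose Artinian reduction has socle degree $3$. So $e=1$ and $a=2$, and the bound is $3$. This ring has a nonprincipal homogeneous ideal $I$ with $\Ext^1_R(I,I)=0$. Therefore the least odd $i$ with $\Ext^i_R(I,I)\ne0$ is $3$.
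\end{proof}

\end{document}
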